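\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{notn}{Notation}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Ghost numbers of extraspecial groups]{The extraspecial group $p^{1+2n}_+$ has ghost number $(2n+1)(p-1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an extraspecial group of order $p^{1+2n}$ has ghost number $(2n+1)(p-1)$ in characteristic $p$, provided that $p=2$ or the exponent is $p$. More generally, we determine the ghost number of every $p$-group whose Frattini subgroup is central and whose commutator map is nondegenerate in a suitable sense.
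\end{abstract}

\maketitle

\section{Introduction}
\noindent
Ghost maps entered modular representation theory by analogy with Freyd's generating hypothesis for finite spectra~\cite{Freyd}. Fix a finite $p$-group $G$ and a field $k$ of characteristic $p$. A \emph{ghost} is a map of $kG$-modules which induces zero on Tate cohomology $\hat{H}^*(G,-)$. The \emph{ghost number} of $kG$, introduced by Chebolu, Christensen and Min\'a\v{c}~\cite{CCM}, is the least $N$ such that all composites of $N$ ghosts between finitely generated modules are stably trivial. If only the source of the composite has to be finitely generated, then one obtains the \emph{generating number} of Christensen and Wang~\cite{CW}. It is at least as large as the ghost number, and both are less than the nilpotency index $t(G)$ of the Jacobson radical $J=J(kG)$: see \cite[Theorem~4.7]{CCM} and~\cite{CW}.

Christensen and Wang ask for exact descriptions of these numbers in terms of known invariants, and they conjecture that the two always agree. For non-abelian groups the known values concern the prime two. They cover the dihedral $2$-groups~\cite{CW} and, by work of Altunbulak Aksu and Green, the groups with a direct factor $C_2$~\cite{AG:bounds} and the group $Q_8$~\cite{AG:Q8}. At odd primes we are not aware of any non-abelian $p$-group whose ghost number has been found. The extraspecial groups of exponent $p$ are the obvious test case: they form the one infinite family which is excluded from the lower bound in the main theorem of~\cite{AG:bounds}. We settle this case, and that of the extraspecial $2$-groups.

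\begin{theorem}
\label{thm:extraspecial}
Let $G$ be extraspecial of order $p^{1+2n}$, and of exponent $p$ if $p$ is odd. Then for every field $k$ of characteristic $p$, the ghost number and the generating number of $kG$ are both equal to $(2n+1)(p-1)$.
\end{theorem}

\noindent
This is a special case of a more general result. Let $D_i = \{ g \in G \mid g-1 \in J^i \}$ be the $i$th dimension subgroup, so that $D_2$ is the Frattini subgroup $\Phi(G)$. The commutator induces an alternating map from $G/D_2 \times G/D_2$ to $D_2/D_3$. Pick a basis $v_1,\ldots,v_d$ of $G/D_2$. We call $G$ \emph{nondegenerate} if $G \neq 1$ and there is an $\Fp$-linear map $\lambda \colon D_2/D_3 \rightarrow \overline{\mathbb{F}}_p$ for which the matrix $(\lambda [v_i,v_j])_{i,j}$ is invertible.

\begin{theorem}
\label{thm:main}
Let $G$ be a nondegenerate $p$-group with $\Phi(G) \leq Z(G)$. Then for every field $k$ of characteristic $p$, the ghost number and the generating number of $kG$ are both equal to $t(G)-p$.
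\end{theorem}

\noindent
For instance, the Sylow $p$-subgroup of $\mathit{SL}_3(p^f)$ has ghost number $(4f-1)(p-1)$. By Higman and Sims~\cite{Higman,Sims} there are $p^{2n^3/27+O(n^{8/3})}$ groups of order $p^n$; and we shall see in Lemma~\ref{lem:count} that Theorem~\ref{thm:main} applies to at least $p^{2n^3/27-O(n^2)}$ of them. Nondegeneracy cannot simply be omitted, as Proposition~\ref{prop:lower} shows for groups with a direct factor $C_p$. The extraspecial groups of odd exponent $p^2$ are degenerate, and we do not determine their ghost numbers.
\medskip

\noindent
In Section~\ref{sect:Tate} we use Tate duality to detect a composite of ghosts by the trace of a square-zero matrix over $kG$. Section~\ref{sect:Jennings} recalls Jennings' Theorem. In Section~\ref{sect:ghosts} we prove a lower bound which is valid for all $p$-groups; at odd primes it improves on the one obtained in~\cite{CW} by inducing from a central subgroup. For the upper bound, we deform $kG$ in Section~\ref{sect:deform} to an algebra over a discrete valuation ring, in which the commutators become generic scalars. The relations of $G$ only hold approximately there. But in Section~\ref{sect:trace} we find that our matrix remains close enough to having square zero for its trace to vanish, and the theorems follow.

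\section{Ghost maps and Tate duality}
\label{sect:Tate}

\noindent
We work with right modules, so maps between free modules are given by column-finite matrices over $kG$ acting from the left. Such a map is \emph{radical} if all its entries lie in $J$.

A \emph{complete resolution} of a module $M$ is an exact complex $C$ of free modules, with differentials $\partial_i \colon C_i \rightarrow C_{i-1}$ for $i \in \mathbb{Z}$, such that $M = \coker(\partial_1)$. Module maps lift to chain maps, and a map is stably trivial if and only if its lifts are null-homotopic. We call $C$ \emph{minimal} if each $\partial_i$ is radical. Every module is the direct sum of a free module and a module $M$ without nonzero free summands. Splicing the minimal projective and injective resolutions of such an $M$ gives a minimal complete resolution, whose terms are finitely generated if $M$ is. The following lemma is standard: compare \cite[Proposition~2.1]{CCM}.

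\begin{lemma}
\label{lem:radical}
A chain map between complete resolutions which is radical in every degree induces a ghost. The converse holds if both resolutions are minimal.
\end{lemma}

\begin{proof}
There is a natural isomorphism $\hat{H}^{-i-1}(G,M) \cong H_i(C/CJ)$. If $C$ is minimal, then this group is $C_i/C_iJ$.
\end{proof}

\begin{notn}
For an endomorphism $u$ of a finitely generated free $kG$-module, let $\tau(u) \in k$ be the coefficient of $1 \in G$ in the matrix trace $\tr(u) \in kG$. Then $\tau(uv)=\tau(vu)$ for maps $u \colon P \rightarrow Q$ and $v \colon Q \rightarrow P$ of finitely generated free modules. A \emph{chain map of degree one} $\theta \colon C' \rightarrow C$ is a family $\theta_i \colon C'_i \rightarrow C_{i+1}$ with $\theta_{i-1}\partial'_i = \partial_{i+1}\theta_i$.
\end{notn}

\noindent
The next lemma is an explicit form of Tate duality; see \cite{Linckelmann,Murfet} for related formulae. We include the proof, since $M'$ need not be finitely generated.

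\begin{lemma}
\label{lem:Tate}
Let $C$ and $C'$ be complete resolutions of $M$ and $M'$, with each $C_i$ finitely generated. Let $(f_i) \colon C \rightarrow C'$ be a lift of $f \colon M \rightarrow M'$. Then $f$ is stably nontrivial if and only if there is a chain map $\theta \colon C' \rightarrow C$ of degree one with $\tau(\partial_1 \theta_0 f_0) \neq 0$.
\end{lemma}

\begin{proof}
If $f$ is stably trivial then $f_0 = \partial'_1 s_0 + s_{-1}\partial_0$ for some homotopy $s$. The trace then vanishes, because $\partial_1\theta_0\partial'_1 = \partial_1\partial_2\theta_1 = 0$ and $\tau(\partial_1\theta_0 s_{-1}\partial_0) = \tau(\partial_0\partial_1\theta_0 s_{-1}) = 0$.

For the converse, observe that if $P$ is finitely generated and free, then each linear form on $\Hom_{kG}(P,M')$ is given by $a \mapsto \tau(ba)$ for a unique $b \in \Hom_{kG}(M',P)$. Indeed, one reduces to $P=kG$, where the form $\ell$ on $M'$ corresponds to $b(m) = \sum_{g} \ell(mg^{-1})g$.

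Factor $\partial_0$ as $C_0 \xrightarrow{\varepsilon} M \xrightarrow{\iota} C_{-1}$, and let $\varepsilon' \colon C'_0 \rightarrow M'$ be the projection. If $f$ is stably nontrivial, then $f\varepsilon$ is not of the form $a\partial_0$ with $a \colon C_{-1} \rightarrow M'$. So there is a map $b \colon M' \rightarrow C_0$ such that $\tau(bf\varepsilon) \neq 0$, whereas $\tau(\partial_0 ba) = \tau(ba\partial_0) = 0$ for all such $a$. By uniqueness, $\partial_0 b = 0$. Hence $b$ maps $M'$ to $\Img(\partial_1)$, and so it lifts to a chain map $\theta$ of degree one with $\partial_1\theta_0 = b\varepsilon'$. Then $\partial_1\theta_0 f_0 = bf\varepsilon$.
\end{proof}

\section{Jennings' Theorem}
\label{sect:Jennings}

\noindent
The elements of $D_i \setminus D_{i+1}$ are said to have \emph{weight} $i$.

\begin{theorem}[Jennings~\cite{Jennings}; see {\cite[Section~3.14]{Benson}}]
\label{thm:Jennings}
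We have $D_1=G$ and $D_i = [D_{i-1},G]\,(D_{\lceil i/p \rceil})^p$ for $i \geq 2$. Each $D_i/D_{i+1}$ is elementary abelian, and
\[
t(G) = 1 + (p-1) \sum_{i \geq 1} i \dim_{\Fp}(D_i/D_{i+1}) \, .
\]
\end{theorem}

\noindent
A list of \emph{Jennings generators} is obtained by lifting a basis of each $D_i/D_{i+1}$ to $G$, and ordering these elements by increasing weight. Every element of $D_i$ is uniquely an ordered product of powers of the generators of weight at least $i$, with exponents between $0$ and $p-1$.

\begin{corollary}
\label{cor:norm}
If $z \in Z(G)$ has weight $\omega$, then $\sum_{g \in G} g = (z-1)^{p-1}y$ for some $y \in J^{t(G)-1-(p-1)\omega}$.
\end{corollary}

\begin{proof}
Choose Jennings generators which include $z$. As $(g-1)^{p-1} = 1+g+\cdots+g^{p-1}$, the ordered product of the $(g-1)^{p-1}$ over all these generators is $\sum_{g \in G} g$. Now use the formula for $t(G)$.
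\end{proof}

\noindent
The following count adapts Higman's argument~\cite{Higman}. It is not needed in the proofs of the theorems.

\begin{lemma}
\label{lem:count}
There are at least $p^{2n^3/27-O(n^2)}$ isomorphism classes of nondegenerate groups of order $p^n$ with central Frattini subgroup.
\end{lemma}

\begin{proof}
Let $n$ be large, $d = 2\lfloor n/3 \rfloor$ and $c=n-d$. Consider the linearly independent $c$-tuples of alternating $d \times d$ matrices over $\Fp$ whose first member is a fixed invertible matrix. There are at least $p^{(c-1)(\binom{d}{2}-1)}$ of these. The upper triangular parts of such a tuple define a bilinear cocycle, and so a central extension $G$ of $\Fp^d$ by $\Fp^c$, which has exponent $p$ if $p$ is odd. Here $D_2 = \Fp^c$ and $D_3=1$, and the commutator map is the given tuple. So $G$ is nondegenerate. Isomorphic groups have tuples in the same orbit of $\mathit{GL}_d(\Fp) \times \mathit{GL}_c(\Fp)$, a group of order at most $p^{n^2}$.
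\end{proof}

\section{Constructing the ghosts}
\label{sect:ghosts}

\noindent
Let $z \in Z(G)$ have order $p$ and weight $\omega$. Christensen and Wang \cite[Theorem~4.3]{CW} obtain ghosts by letting $J$ act on modules induced from $\langle z \rangle$, which leads to the lower bound $t(G) - \lceil p/2 \rceil \omega$. At odd primes this falls short of the value in Theorem~\ref{thm:main}. To do better we use other matrix factorizations of $(z-1)^p$, in the sense of Eisenbud~\cite{Eisenbud}.

\begin{proposition}
\label{prop:lower}
Let $G$ be any finite $p$-group, and let $z \in Z(G)$ have order $p$ and weight $\omega$. Then the ghost number of $kG$ is at least $t(G) - \lceil p\omega/2 \rceil$.
\end{proposition}

\begin{proof}
Write $A=kG$ and $w=z-1$, and let $y$ be as in Corollary~\ref{cor:norm}. Set
\begin{xalignat*}{3}
a & = \lfloor p/2 \rfloor & \ell & = t(G)-1-(p-a)\omega & x & = w^{a-1}y \, .
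\end{xalignat*}
Then $x \in J^\ell$ and $\tau(w^{p-a}x)=1$. All free modules in this proof are finitely generated. For $i \geq 1$, every element of $J^i$, viewed as a map $A \rightarrow A$, is a composite of $i$ radical maps between free modules: for $i \geq 2$, a sum of $i$-fold products is a row times $i-2$ diagonal matrices times a column.

For a free module $P$ and $0<b<p$, let $E_b(P)$ be the complex with all terms $P$, whose differential $\partial_i$ is $w^b$ for odd $i$ and $w^{p-b}$ for even $i$. It is exact, since $P$ is free over $k\langle z \rangle = k[w]/(w^p)$.
\medskip

\noindent
\emph{Case 1: $p=2$ or $\omega=1$.} The asserted bound is $\ell+1$, and we may assume that $\ell \geq 1$. As $E_{p-a}$ is a functor, Lemma~\ref{lem:radical} shows that the endomorphism $x$ of $E_{p-a}(A)$ induces a composite of $\ell$ ghosts. There is a chain map of degree one with $\theta_i = 1$ for even $i$ and $\theta_i = w^{p-2a}$ for odd $i$. Since $\tau(\partial_1\theta_0 x) = 1$, the composite is stably nontrivial by Lemma~\ref{lem:Tate}.
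\medskip

\noindent
\emph{Case 2: $p=2a+1$ and $\omega \geq 2$.} Set $j = \lfloor \omega/2 \rfloor$. The asserted bound is $\ell+j+1$; and $\ell \geq 1$, because $G$ has a Jennings generator of weight one as well as $z$.

Given a map $\gamma \colon P \rightarrow Q$ of free modules, let $C(\gamma)$ be the complex with all terms $P \oplus Q$, whose differential is
\[
\phi_\gamma = \begin{pmatrix} w^a & 0 \\ -\gamma & w \end{pmatrix} \text{ in odd degrees,} \qquad
\psi_\gamma = \begin{pmatrix} w^{a+1} & 0 \\ w^a\gamma & w^{2a} \end{pmatrix} \text{ in even degrees.}
\]
Both products of these matrices are $w^p=0$. The complex is exact, as it is an extension with subcomplex $E_1(Q)$ and quotient $E_a(P)$. If $\gamma' r = s\gamma$, then $\diag(r,s)$ is a chain map $C(\gamma) \rightarrow C(\gamma')$.

Since $w \in J^{2j}$, we may write $w=\alpha\beta$, where $\beta \colon A \rightarrow P$ and $\alpha \colon P \rightarrow A$ are each composites of $j$ radical maps. Choose radical maps $r_1,\ldots,r_{\ell+2j}$ with
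\begin{xalignat*}{3}
\alpha & = r_j \cdots r_1 & x & = r_{\ell+j} \cdots r_{j+1} & \beta & = r_{\ell+2j} \cdots r_{\ell+j+1} \, ,
\end{xalignat*}
and set $\gamma_i = r_{i+j} \cdots r_{i+1}$ for $0 \leq i \leq \ell+j$. Then $\gamma_i r_i = r_{i+j}\gamma_{i-1}$, and so the matrices $\diag(r_i,r_{i+j})$ define $\ell+j$ radical chain maps
\[
C(\alpha) = C(\gamma_0) \longrightarrow C(\gamma_1) \longrightarrow \cdots \longrightarrow C(\gamma_{\ell+j}) = C(\beta) \, .
\]
They induce ghosts by Lemma~\ref{lem:radical}. Their composite is $f = \diag(x\alpha,\beta x)$ in every degree.

It remains to show that $f$ is stably nontrivial. Define maps $A \oplus P \rightarrow P \oplus A$ by
\begin{xalignat*}{2}
\theta_0 & = \begin{pmatrix} \beta & w^a \\ 1 & w^{a-1}\alpha \end{pmatrix} &
\theta_1 & = \begin{pmatrix} 0 & 1 \\ 0 & 0 \end{pmatrix} \, .
\end{xalignat*}
Using $\alpha\beta=w$, we find that
\begin{xalignat*}{2}
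\theta_0\phi_\beta & = \begin{pmatrix} 0 & w^{a+1} \\ 0 & w^a\alpha \end{pmatrix} = \psi_\alpha\theta_1 &
\theta_1\psi_\beta & = \begin{pmatrix} w^a\beta & w^{2a} \\ 0 & 0 \end{pmatrix} = \phi_\alpha\theta_0 \, .
\end{xalignat*}
So $\theta_0$ and $\theta_1$ extend with period two to a chain map $C(\beta) \rightarrow C(\alpha)$ of degree one. Finally
\[
\tau(\phi_\alpha\theta_0 f) = \tau(w^a\beta x\alpha) = \tau(w^a\alpha\beta x) = \tau(w^{a+1}x) = 1 \, ,
\]
and Lemma~\ref{lem:Tate} applies.
\end{proof}

\section{Deforming the group algebra}
\label{sect:deform}

\noindent
For the rest of the paper, $G$ is nondegenerate and $\Phi = \Phi(G)$ is central. Choose Jennings generators $g_1,\ldots,g_d,z_1,\ldots,z_c$, where $g_i$ has weight one and $z_l$ has weight $\omega_l \geq 2$. By Theorem~\ref{thm:Jennings} we have $D_i = (D_{\lceil i/p \rceil})^p$ for $i \geq 3$. So each $\omega_l$ is either $2$ or a multiple of $p$. The $z_l$ are central, and there are relations
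\begin{xalignat*}{3}
g_ig_j & = q_{ij}g_jg_i \quad (j<i) & g_i^p & = q_i & z_l^p & = q'_l \, ,
\end{xalignat*}
in which $q_{ij}$, $q_i$ and $q'_l$ are monomials in $z_1,\ldots,z_c$. Here $q_i$ only involves generators of weight at least $p$, and $q'_l$ only those of weight at least $p\omega_l$.

\begin{notn}
Now view the generators as indeterminates. Let $S = k[z_1,\ldots,z_c]$ be the polynomial ring, and let $T$ be the skew polynomial ring over $S$ in $g_1,\ldots,g_d$, with relations $g_ig_j = q_{ij}g_jg_i$ for $j<i$. The monomials $g^e = g_1^{e_1} \cdots g_d^{e_d}$ with $e \in \mathbb{Z}_{\geq 0}^d$ form an $S$-basis of $T$. We call $e$ \emph{reduced} if $e_i<p$ for all $i$.
\end{notn}

\noindent
The kernel $\mathfrak{k}$ of the surjection $T \rightarrow kG$ is generated by the elements $g_i^p-q_i$ and $z_l^p-q'_l$, for the quotient by these elements is spanned by $p^{c+d}$ monomials. Define an $S$-linear map $\sigma \colon T \rightarrow S$ by
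\[
\sigma(g^e) = \begin{cases} \prod_i q_i^{e_i/p} & \text{if $p$ divides every $e_i$,} \\ 0 & \text{otherwise.} \end{cases}
\]
This lifts the projection $kG \rightarrow k\Phi$ which kills the group elements outside $\Phi$.

Let $F$ be an algebraic closure of the rational function field $k(\lambda_1,\ldots,\lambda_c)$. Set $\OO = F[[\pi]]$, with field of fractions $K$. We embed $S$ in $\OO$ by
\[
z_l \longmapsto 1 + \lambda_l\pi^{\omega_l} \, ,
\]
and extend $\sigma$ to a $K$-linear form on $T_K = K \otimes_S T$. Note that $q_{ij} \in 1+\pi^2\OO$, and so $q_{ij}^p \in 1+\pi^{2p}\OO$.

\begin{lemma}
\label{lem:order}
If $s \in S$ lies in $\pi^{t(G)-d(p-1)}\OO$, then its image $\bar{s}$ in $k\Phi$ is zero.
\end{lemma}

\begin{proof}
Expand $s$ in the monomials $\prod_l (z_l-1)^{b_l}$. As the $\lambda_l$ are algebraically independent over $k$, each monomial which occurs has $\sum_l b_l\omega_l \geq t(G)-d(p-1)$. Hence $\bar{s}\prod_i (g_i-1)^{p-1} \in J^{t(G)} = 0$. But $\prod_i (g_i-1)^{p-1}$ is the sum of a transversal of $\Phi$ in $G$, and so $\bar{s}=0$.
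\end{proof}

\noindent
The generators involved in $q_i$ have weight divisible by $p$. So $q_i = \rho_i^p$ for some $\rho_i \in 1+\pi\OO$. Set
\begin{xalignat*}{2}
h_i & = \rho_i^{-1}g_i & \xi_i & = \pi^{-1}(h_i-1) \, ,
\end{xalignat*}
and let $B$ be the $\OO$-subalgebra of $T_K$ generated by $\xi_1,\ldots,\xi_d$. Since $g_i-1$ and $z_l-1$ lie in $\pi B$, we see that $T \subseteq B$, and that the preimage of $J$ in $T$ is contained in $\pi B$. Let $I$ be the ideal of $B$ generated by $\pi^{p-1}$ and $\xi_1^p,\ldots,\xi_d^p$. We write $\bar{B} = B/I$ and $\bar{\OO} = \OO/\pi^{p-1}\OO$.

\begin{lemma}
\label{lem:matrix}
With this notation:
\begin{enumerate}
\item \label{enum:matrix}
The $\bar{\OO}$-algebra $\bar{B}$ is a full matrix algebra $M_m(\bar{\OO})$.
\item \label{enum:form}
The form $\pi^{d(p-1)}\sigma$ maps $B$ to $\OO$ and induces a form $\bar{B} \rightarrow \bar{\OO}$, which is an $\bar{\OO}$-multiple of the matrix trace.
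\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{enum:matrix}): For $j<i$, the relation $h_ih_j = q_{ij}h_jh_i$ reads
\begin{equation}
\label{eq:xi}
\xi_i\xi_j = q_{ij}\xi_j\xi_i + \pi^{-2}(q_{ij}-1)(1+\pi\xi_i+\pi\xi_j) \, .
\end{equation}
So the ordered monomials $\xi^e$ span $B$ over $\OO$. They are a basis, since they are a $K$-basis of $T_K$. As $\xi_i^p = \pi^{-p}(h_i^p-1)$ and $q_{ij}^{\pm p} \in 1+\pi^{2p}\OO$, we have
\[
[\xi_i^p,\xi_j] = \pi^{-p-1}[h_i^p,h_j] \in \pi^{p-1}B \qquad \text{for all $i,j$,}
\]
where the brackets denote additive commutators. Hence $I$ is the sum of $\pi^{p-1}B$ and the span of those $\xi^e$ for which $e$ is not reduced. So $\bar{B}$ is free over $\bar{\OO}$ on the $\xi^e$ with $e$ reduced.

Write $q_{ij} = \prod_l z_l^{b_{ijl}}$. By~\eqref{eq:xi}, the commutator $[\xi_i,\xi_j]$ in $\bar{B}/\pi\bar{B}$ is the scalar $\sum_{\omega_l=2} b_{ijl}\lambda_l$ for $j<i$. The determinant of the alternating matrix $([\xi_i,\xi_j])_{i,j}$ is therefore a polynomial in the $\lambda_l$ over $\Fp$, and it is nonzero because $G$ is nondegenerate. So there are $F$-linear combinations $\eta_i$ of the $\xi_j$ with $[\eta_i,\xi_j] = \delta_{ij}$ in $\bar{B}/\pi\bar{B}$. The derivation $[\eta_i,-]$ acts on the reduced monomials as $\partial/\partial\xi_i$. Differentiating a nonzero element according to one of its monomials of highest degree yields a nonzero scalar, as all exponents are less than $p$. Thus $\bar{B}/\pi\bar{B}$ is simple, and so isomorphic to some $M_m(F)$. Lifting matrix units through the nilpotent ideal $\pi\bar{B}$ gives a homomorphism $M_m(\bar{\OO}) \rightarrow \bar{B}$. It is an isomorphism modulo $\pi$ between free $\bar{\OO}$-modules, and hence an isomorphism.
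\medskip

\noindent
(\ref{enum:form}): We have $\sigma(h^e)=1$ if $p$ divides every $e_i$, and $\sigma(h^e)=0$ otherwise. It follows that $\sigma(\xi^e) = (-\pi)^{-(e_1+\cdots+e_d)}$ if $e$ is reduced, and $\sigma(\xi^e)=0$ otherwise. So $\pi^{d(p-1)}\sigma$ maps $B$ to $\OO$ and $I$ to $\pi^{p-1}\OO$.

Let $e$ be reduced. Then $\sigma$ kills both $h_ih^e$ and $h^eh_i$, unless $h^e = h_i^{p-1}$, in which case these two elements are equal. So $\sigma([h_i,h^e])=0$ for all reduced $e$, and therefore $\sigma([\xi_i,\xi^e])=0$ for all reduced $e$. Hence the induced form vanishes on $[\xi_i,\bar{B}]$. As the $\xi_i$ generate $\bar{B}$, it vanishes on all commutators. A linear form on $M_m(\bar{\OO})$ with this property is a multiple of the trace.
\end{proof}

\noindent
We also need a representation in which the relations of $G$ hold to a higher order than is visible in $\bar{B}$. It will have infinite rank.

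\begin{lemma}
\label{lem:module}
There is a left $B$-module $L$ which is torsion-free over $\OO$, and which satisfies $L \neq \pi L$, $IL \subseteq \pi^{p-1}L$ and $\mathfrak{k}L \subseteq \pi^{2p-1}L$.
\end{lemma}

\begin{proof}
Let $s_i$ be the $K$-algebra automorphism of the commutative polynomial ring $K[y_1,\ldots,y_d]$ which multiplies $y_j$ by $q_{ij}$ for $j<i$, and fixes $y_j$ for $j \geq i$. We make this ring a $T_K$-module by letting $h_i$ act as $f \mapsto y_is_i(f)$. Then $h_i^p$ acts as $f \mapsto y_i^ps_i^p(f)$. Let $L$ be the $\OO$-subalgebra generated by the elements
\begin{xalignat*}{2}
u_j & = \pi^{-1}(y_j-1) & v_j & = \pi^{-(2p-1)}(y_j^p-1) \, .
\end{xalignat*}
Evaluation at $y_1=\cdots=y_d=1$ maps $L$ onto $\OO$, and so $L \neq \pi L$.

Fix $i$ and $j$, and write $s_i(y_j)=qy_j$, so that $q \in 1+\pi^2\OO$. Then
\begin{xalignat*}{2}
s_i(u_j)-u_j & = \frac{q-1}{\pi}\,y_j & s_i(v_j)-v_j & = \frac{(q-1)^p}{\pi^{2p-1}}\,y_j^p \\
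s_i^p(u_j)-u_j & = \frac{(q-1)^p}{\pi}\,y_j & s_i^p(v_j)-v_j & = \frac{(q-1)^{p^2}}{\pi^{2p-1}}\,y_j^p \, .
\end{xalignat*}
The elements in the first row lie in $\pi L$. Those in the second row lie in $\pi^{2p-1}L$, since $2p^2 \geq 2(2p-1)$. So $s_i$ maps $L$ into itself and induces the identity on the ring $L/\pi L$; and $s_i^p$ induces the identity on $L/\pi^{2p-1}L$. As $y_i \in 1+\pi L$ and $y_i^p \in 1+\pi^{2p-1}L$, we conclude that
\begin{xalignat*}{2}
(h_i-1)L & \subseteq \pi L & (h_i^p-1)L & \subseteq \pi^{2p-1}L \, .
\end{xalignat*}
The first inclusion says that $L$ is a $B$-module. The second gives $\xi_i^pL \subseteq \pi^{p-1}L$; it also deals with the generators $g_i^p-q_i = q_i(h_i^p-1)$ of $\mathfrak{k}$. The remaining generators $z_l^p-q'_l$ are scalars in $\pi^{2p}\OO$.
\end{proof}

\section{Vanishing of the trace}
\label{sect:trace}

\begin{lemma}
\label{lem:square}
Suppose that $U \in M_r(B)$ satisfies $U^2L^r \subseteq \pi^{2p-3}L^r$. Then $\pi^{d(p-1)}\sigma(\tr U) \in \pi^{p-1}\OO$.
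\end{lemma}

\begin{proof}
Since $L$ is torsion-free, any lift of an $F$-basis of $L/\pi L$ is a basis of $L/\pi^nL$ over $\OO/\pi^n\OO$, for every $n \geq 1$. By Lemmas \ref{lem:matrix} and~\ref{lem:module}, $\bar{L} = L/\pi^{p-1}L$ is a nonzero module over $\bar{B} = M_m(\bar{\OO})$. So $\bar{L} \cong \bar{\OO}^m \otimes_{\bar{\OO}} e_{11}\bar{L}$, where $e_{11}$ is a matrix unit. Now $e_{11}\bar{L}$ is a summand of a free module over the local ring $\bar{\OO}$, and so it is free. Hence $\bar{L}$ is a direct sum of copies of the natural module $\bar{\OO}^m$.

Take the corresponding basis of $\bar{L}$ and lift it to $L/\pi^{2p-2}L$. This gives a decomposition $L/\pi^{2p-2}L = V \oplus V'$ into free $\OO/\pi^{2p-2}\OO$-modules, with $V$ lifting one copy of $\bar{\OO}^m$ and $V'$ lifting the others. Write the action of $U$ on $V^r \oplus (V')^r$ in block form as
\[
\begin{pmatrix} U_{11} & U_{12} \\ U_{21} & U_{22} \end{pmatrix} \, .
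\]
The blocks $U_{12}$ and $U_{21}$ vanish modulo $\pi^{p-1}$, and so $U_{12}U_{21}=0$. The top left block of $U^2$ is therefore $U_{11}^2$, and by assumption this vanishes modulo $\pi^{2p-3}$.

Lift $U_{11}$ to a matrix $W \in M_{rm}(\OO)$. Then $W^2 \in \pi^{2p-3}M_{rm}(\OO)$. So each eigenvalue of $W$ in an algebraic closure of $K$ has $\pi$-adic valuation at least $p-\frac{3}{2}$, and the same is true of the trace of $W$. As this trace lies in $\OO$, it lies in $\pi^{p-1}\OO$. But the reduction of $W$ modulo $\pi^{p-1}$ is the image of $U$ in $M_r(\bar{B}) = M_{rm}(\bar{\OO})$. The result follows by Lemma~\ref{lem:matrix}\,(\ref{enum:form}).
\end{proof}

\begin{proposition}
\label{prop:upper}
Let $G$ be nondegenerate with $\Phi(G)$ central, and set $N = t(G)-p$. Then every composite $M_0 \rightarrow M_1 \rightarrow \cdots \rightarrow M_N$ of $N$ ghosts with $M_0$ finitely generated is stably trivial.
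\end{proposition}

\begin{proof}
After discarding free summands, we may choose a minimal complete resolution $C^j$ of each $M_j$. The terms of $C=C^0$ are finitely generated; let $r$ be the rank of $C_0$. By Lemma~\ref{lem:radical}, the ghosts lift to radical chain maps $f^j \colon C^{j-1} \rightarrow C^j$. Let $\theta \colon C^N \rightarrow C$ be a chain map of degree one. By Lemma~\ref{lem:Tate}, it suffices to prove that
\[
\tau(\partial_1\theta_0 f^N_0 \cdots f^1_0) = 0 \, .
\]
Replace $C^N$ by the shifted complex $(C_{i+1})_i$, and $f^N$ by $\theta f^N$, which is again radical. The matrix in question is then $\partial_1 f^N_0 \cdots f^1_0$.

We lift matrices from $kG$ to $T$ entry by entry, lifting zero to zero so that they remain column-finite. Let $X_j$ and $Y_j$ be lifts of $f^j_0$ and $f^j_1$, and let $\Delta_j$ be a lift of the differential $C^j_1 \rightarrow C^j_0$. In particular, $\Delta_0$ lifts $\partial_1$ and $\Delta_N$ lifts $\partial_2$. All these matrices have entries in $\pi B$, whereas
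\[
R_0 = \Delta_0\Delta_N \qquad \text{and} \qquad R_j = X_j\Delta_{j-1} - \Delta_jY_j \quad (1 \leq j \leq N)
\]
have entries in $\mathfrak{k}$. Set $X = X_N \cdots X_1$ and $Y = Y_N \cdots Y_1$. Then $\Delta_0X = \pi^{N+1}U$ for some $U \in M_r(B)$. Expanding $X\Delta_0 - \Delta_NY$ as a telescoping sum, we obtain
\[
(\Delta_0X)^2 = R_0YX + \sum_{j=1}^N \Delta_0\,X_N \cdots X_{j+1}\,R_j\,Y_{j-1} \cdots Y_1\,X \, .
\]
Each summand has one factor with entries in $\mathfrak{k}$, and $2N$ factors with entries in $\pi B$. So $(\Delta_0X)^2L^r \subseteq \pi^{2N+2p-1}L^r$ by Lemma~\ref{lem:module}. As $L$ is torsion-free, this means that $U^2L^r \subseteq \pi^{2p-3}L^r$. Lemma~\ref{lem:square} now shows that the element $\sigma(\tr(\Delta_0X))$ of $S$ has $\pi$-adic valuation at least
\[
(N+1) + (p-1) - d(p-1) = t(G) - d(p-1) \, .
\]
By Lemma~\ref{lem:order}, its image in $k\Phi$ is zero. This image is the projection of $\tr(\partial_1 f^N_0 \cdots f^1_0)$ to $k\Phi$, and so the coefficient of $1$ in that trace vanishes.
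\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The generating number is at most $t(G)-p$ by Proposition~\ref{prop:upper}. As $G$ is nondegenerate, some group commutator $z=[g,h]$ has weight two. Since $\Phi(G)$ is central, $z$ is central and $z^p=[g^p,h]=1$. So the ghost number is at least $t(G)-p$ by Proposition~\ref{prop:lower}. The ghost number never exceeds the generating number, and so both equal $t(G)-p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extraspecial}]
Here $D_2 = \Phi(G) = Z(G)$ has order $p$, and $D_3=1$ by Theorem~\ref{thm:Jennings}. The commutator is a symplectic form on $G/D_2$, and so $G$ is nondegenerate. Moreover $t(G) = 1+(p-1)(2n+2)$. By Theorem~\ref{thm:main}, both numbers are equal to $t(G)-p = (2n+1)(p-1)$.
\end{proof}

\end{document}
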